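\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[unicode]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\la{\lambda}
\def\ka{\kappa}
\def\si{\sigma}
\def\Ga{\Gamma}
\def\pa{\partial}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\cT{\mathcal{T}}
\def\SU{\mathrm{SU}}
\def\Id{\mathbf{1}}
\let\<\langle
\let\>\rangle

\title{A shortcut to matrix-valued Gegenbauer polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Koelink, Rom\'an and Zudilin that expands the matrix-valued Gegenbauer polynomials of arbitrary size in scalar ones.
The orthogonality of the sum is established directly, with no use of the three-term recurrence, of summation theorems or of computer algebra.
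The inverse expansion follows in a few lines.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A formula discovered by experiment often gets its first proof from a recursion, and the recursion at hand need not be the one that suits it best.
The theory of matrix-valued orthogonal polynomials, which goes back to M.G.~Krein and is surveyed in \cite{DPS}, offers a good instance.
Among its explicit families of arbitrary size are the matrix-valued Gegenbauer polynomials of Koelink, de los R\'\i os and Rom\'an \cite{KdlRR}.
They deform a Chebyshev family that was obtained in \cite{KvPR1,KvPR2} from spherical functions on $\SU(2)\times\SU(2)$, following Koornwinder \cite{Koo}.
Their entries were first expressed through sums of Racah polynomials, whereas Pacharoni and Zurri\'an \cite{PZ} had short expressions for a related $2\times2$ family.
Koelink, Rom\'an and Zudilin \cite{KRZ} then found a short expression for every size $N+1$.
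In the notation of this note, it says that the $(i,j)$-entry of the suitably normalised polynomial of degree $n$ and parameter $\nu$ is
\[
\sum\frac{(\mu)_a\,(-\mu-N)_b\,(-\mu-N)_c\,(\mu)_d}{a!\,b!\,c!\,d!}\,(\mu+a+d)\,C^{(\nu+N)}_{n-b-c}(x),
\qquad \mu=\nu+n,
\]
where $(z)_k=z(z+1)\cdots(z+k-1)$ and the sum is over non-negative integers with $a+b=i$, $a+c=j$ and $a+b+c+d=N$.

The proof in \cite{KRZ}, the only one we know of, checks the three-term recurrence of the matrix-valued polynomials.
The coefficients of that recurrence are derived in \cite{KdlRR} from a matrix Pearson equation and shift operators, and the check is a six-term identity confirmed by computer algebra.
Here we show instead that the sum is orthogonal to all polynomials of lower degree.
Each of its rows solves a bidiagonal differential system, essentially because
\begin{equation}\label{eq:key}
a(\mu+a+c+d)+c(\mu+d)=(a+c)(\mu+a+d).
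\end{equation}
The triangular factor of the weight turns this system into scalar Gegenbauer equations.
The lower triangle of each orthogonality relation then vanishes by a count of degrees, and the upper triangle is its mirror image.

Several ingredients have a history.
The triangular factorisation of the weight, the bidiagonal operator and its decoupling (Lemma~\ref{lem:decouple}, which we prove again) come from \cite{KvPR2} for $\nu=1$ and from \cite{KdlRR} in general; there they lead to the formula with Racah polynomials.
Reflection is used to extend a vanishing statement to all entries in \cite[Lemma~3.2]{KRZ}, and the $2\times2$ polynomials in \cite{PZ} are also treated through a differential equation.
What we add is the parametrisation by $a,b,c,d$, the calculation in Lemma~\ref{lem:rows}, and the observation that this single system already forces orthogonality.

Section~\ref{sec:gege} fixes the notation, and Section~\ref{sec:main} contains the whole proof.
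In Section~\ref{sec:inverse} we deduce the inverse expansion, also due to \cite{KRZ}.
Section~\ref{sec:weight} is not needed for either result: it shows that the factorisation of the weight, in the form we quote, follows from the same elementary calculation.

\section{Gegenbauer polynomials}\label{sec:gege}

We first list the scalar facts that we use; see \cite[\S4.7]{Sz}.
Let $\ka>0$, $\pa=d/dx$, $w_\ka(x)=(1-x^2)^{\ka-\frac12}$ and
\[
\cD_\ka=\pa^2-(x\pa+\ka)^2=(1-x^2)\pa^2-(2\ka+1)x\pa-\ka^2 .
\]
All integrals are over $(-1,1)$.
The Gegenbauer polynomial $C_m^{(\ka)}$ has degree $m$ and leading coefficient $2^m(\ka)_m/m!$, and
\begin{equation}\label{eq:orth}
\int C_m^{(\ka)}C_r^{(\ka)}w_\ka\,dx=\delta_{m,r}\,\frac{(2\ka)_r}{(\ka+r)\,r!}\,\eta_\ka,
\qquad \eta_\ka=\frac{\sqrt\pi\,\Ga(\ka+\frac12)}{\Ga(\ka)}.
\end{equation}
We put $C_m^{(\ka)}=0$ for $m<0$. Then, for all integers $m$,
\begin{align}
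\cD_\ka C_m^{(\ka)}&=-(\ka+m)^2C_m^{(\ka)},\label{eq:ode}\\
\pa C_{m\pm1}^{(\ka)}&=\bigl(x\pa+\ka\pm(\ka+m)\bigr)C_m^{(\ka)},\label{eq:ladder}\\
(1-x^2)\,\pa C_m^{(\ka)}&=-mx\,C_m^{(\ka)}+(2\ka+m-1)\,C_{m-1}^{(\ka)}.\label{eq:lower}
\end{align}
The eigenvalues in \eqref{eq:ode} are distinct for $m\ge0$.
So if $\ka+m>0$, every polynomial $f$ with $\cD_\ka f=-(\ka+m)^2f$ is a constant multiple of $C_m^{(\ka)}$; in particular, $f=0$ when $m<0$.

\medskip
We turn to the matrix-valued polynomials.
Fix $\nu>0$ and an integer $N\ge0$, which is $2\ell$ in \cite{KdlRR,KRZ}; rows and columns are indexed by $0,\dots,N$.
Let $\cT(i,j)$ be the set of \emph{tables} $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of non-negative integers with
\[
a+b=i,\qquad a+c=j,\qquad a+b+c+d=N.
\]
A table in $\cT(i,j)$ is determined by $k=b+c$, since
\begin{equation}\label{eq:abcd}
a=\tfrac12(i+j-k),\quad b=\tfrac12(k+i-j),\quad c=\tfrac12(k-i+j),\quad d=N-\tfrac12(i+j+k).
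\end{equation}
The weight $W=W^{(\nu)}$ is the symmetric matrix with entries
\begin{gather}
W_{i,j}=K_\nu\,w_\nu\sum_{\cT(i,j)}e_\nu(a,b,c,d)\,\frac{(\nu+b+c)\,(b+c)!}{(2\nu)_{b+c}}\,C^{(\nu)}_{b+c},\label{eq:W}\\
e_\nu(a,b,c,d)=\binom Ni^{-1}\binom Nj^{-1}\frac{N!}{a!\,b!\,c!\,d!}\,\frac{(\nu)_b\,(\nu)_c}{(\nu)_{N+1-a}\,(\nu)_{N+1-d}},\nonumber
\end{gather}
where $K_\nu=(\nu+N)(\nu)_{N+1}$.
This is the definition in \cite[Def.~2.1]{KdlRR} and \cite[\S2]{KRZ}, with the summation index called $a$ and with the substitutions $(-1)^a(-N-\nu)_a=(\nu)_{N+1}/(\nu)_{N+1-a}$ and $(\nu)_{i+j-a}(\nu+i+j-a)=(\nu)_{N+1-d}$.
The exchange $a\leftrightarrow d$, $b\leftrightarrow c$ maps $\cT(i,j)$ onto $\cT(N-i,N-j)$ and preserves the summand, so
\begin{equation}\label{eq:mirror}
W_{N-i,N-j}=W_{i,j}.
\end{equation}

The weight is positive definite on $(-1,1)$ by its LDU decomposition \cite[Thm.~2.2]{KdlRR}: there are constants $t_0,\dots,t_N>0$ such that
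\begin{equation}\label{eq:LDU}
W=L\operatorname{diag}(t_0w_\nu,\dots,t_Nw_{\nu+N})\,L^t,
\qquad
L_{j,k}=\frac{j!}{k!\,(2\nu+2k)_{j-k}}\,C^{(\nu+k)}_{j-k},
\end{equation}
with $L_{j,k}=0$ for $j<k$.
This is the only result about the matrix-valued case that we quote, and the values of the $t_k$ play no role.
By positivity there is a unique monic matrix polynomial $P_n^{(\nu)}$ of degree $n$ with $\int x^mP_n^{(\nu)}W\,dx=0$ for $0\le m<n$.
As in \cite{KRZ}, we normalise it by
\[
\hat P_n^{(\nu)}=D_n^{(\nu)}P_n^{(\nu)},
\qquad
(D_n^{(\nu)})_{i,j}=\delta_{i,j}\binom Ni\frac{(\nu+n)_i}{(\nu+n+N-i)_i}.
\]

\section{The expansion of matrix-valued Gegenbauer polynomials\\ in scalar Gegenbauer polynomials}\label{sec:main}

Fix $n\ge0$, put $\mu=\nu+n$ and $\la=\nu+N$, and define the matrix polynomial $R$ by
\begin{gather}
R_{i,j}=\sum_{\cT(i,j)}g(a,b,c,d)\,(\mu+a+d)\,C^{(\la)}_{n-b-c},\label{eq:R}\\
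g(a,b,c,d)=\frac{(\mu)_a\,(-\mu-N)_b\,(-\mu-N)_c\,(\mu)_d}{a!\,b!\,c!\,d!},\nonumber
\end{gather}
with $g=0$ if an argument is negative.
Our aim is to identify $R$ with a multiple of $\hat P_n^{(\nu)}$.
For a row vector $y=(y_0,\dots,y_N)$ of polynomials, let
\[
(\cB y)_j=\cD_{\nu+j}\,y_j+2(j+1)\,\pa y_{j+1},\qquad y_{N+1}=0.
\]

\begin{lemma}\label{lem:rows}
The $i$-th row $y$ of $R$ satisfies $\cB y=-(\mu+i)^2y$.
\end{lemma}

\begin{proof}
Take a table in $\cT(i,j)$. Write $m=n-b-c$, $C_m=C_m^{(\la)}$, $\theta=x\pa+\la$ and
\[
\si=\la+m=\mu+a+d,\qquad h=N-j=b+d,\qquad u=\mu+i=\mu+a+b .
\]
Since $\cD_{\nu+j}=\pa^2-(\theta-h)^2=\cD_\la+2h\theta-h^2$, equation \eqref{eq:ode} gives
\begin{align*}
2\si(\cD_{\nu+j}+u^2)C_m&=2\si(2h\theta+u^2-\si^2-h^2)C_m\\
&=\bigl(u^2-(\si-h)^2\bigr)(\theta+\si)C_m+\bigl((\si+h)^2-u^2\bigr)(\theta-\si)C_m .
\end{align*}
We factor the differences of squares and apply \eqref{eq:ladder}:
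\[
\si(\cD_{\nu+j}+u^2)C_m=2b(\mu+a)\,\pa C_{m+1}+2d(\mu+N-c)\,\pa C_{m-1}.
\]
Multiply by $g$ and sum over $\cT(i,j)$; the left-hand side becomes $(\cD_{\nu+j}+u^2)y_j$.
On the right, re-index the first term by moving a unit from $b$ to $a$, and the second by moving a unit from $d$ to $c$.
Both moves lead to $\cT(i,j+1)$, which is empty if $j=N$.
A table $(a,b,c,d)$ in $\cT(i,j+1)$ receives $2\,\pa C_{n-b-c}$ multiplied by the sum of
\begin{align*}
(b+1)(\mu+a-1)\,g(a-1,b+1,c,d)&=-a(\mu+N-b)\,g(a,b,c,d),\\
(d+1)(\mu+N-c+1)\,g(a,b,c-1,d+1)&=-c(\mu+d)\,g(a,b,c,d).
\end{align*}
By \eqref{eq:key} this sum is $-(j+1)(\mu+a+d)\,g(a,b,c,d)$.
Hence the right-hand side adds up to $-2(j+1)\,\pa y_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:decouple}
For every row vector $y$ of polynomials, $\cD_{\nu+k}(yL)_k=\bigl((\cB y)L\bigr)_k$.
\end{lemma}

\begin{proof}
Put $\ka=\nu+k$ and let $j\ge k$. By \eqref{eq:ode} and \eqref{eq:lower},
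\[
\cD_\ka L_{j,k}=-(\nu+j)^2L_{j,k},\qquad (1-x^2)\,\pa L_{j,k}=-(j-k)xL_{j,k}+jL_{j-1,k}.
\]
The product rule therefore gives
\begin{align*}
\cD_\ka(y_jL_{j,k})
&=L_{j,k}\,\cD_\ka y_j+2(1-x^2)(\pa L_{j,k})\,\pa y_j+y_j\,(\cD_\ka+\ka^2)L_{j,k}\\
&=L_{j,k}\,\cD_{\nu+j}\,y_j+2jL_{j-1,k}\,\pa y_j .
\end{align*}
Now sum over $j$.
\end{proof}

\begin{thm}[{\cite[Thm.~3.6]{KRZ}}]\label{thm:F}
For $i,j,k\in\{0,\dots,N\}$, let
\begin{align*}
(F^{(\nu)}_{k,n})_{i,j}
&=\frac{n!\,\Ga(\nu+N)}{2^n}\,(-1)^k(\mu+N)(\mu+N-k)\binom Nk\binom kb\binom{N-k}a\\
&\quad\times\frac{\Ga(\mu+a)\,\Ga(\mu+d)}{\Ga(\mu)\,\Ga(\mu+N+1-b)\,\Ga(\mu+N+1-c)},
\qquad\mu=\nu+n,
\end{align*}
if the numbers \eqref{eq:abcd} are non-negative integers, and $(F^{(\nu)}_{k,n})_{i,j}=0$ otherwise.
Then, for all $\nu>0$ and $n\ge0$,
\[
\hat P_n^{(\nu)}(x)=\sum_{k=0}^{\min(n,N)}F^{(\nu)}_{k,n}\,C^{(\nu+N)}_{n-k}(x).
\]
\end{thm}

Transposition only exchanges $b$ and $c$, so the theorem contains the following fact.

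\begin{cor}[{\cite[Cor.~3.7]{KRZ}}]
The matrix $\hat P_n^{(\nu)}(x)$ is symmetric.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
The three binomial coefficients multiply to $N!/(a!\,b!\,c!\,d!)$.
Also $1/\Ga(\mu+N+1-b)=(-1)^b(-\mu-N)_b/\Ga(\mu+N+1)$, and likewise for $c$.
The claim is thus
\begin{equation}\label{eq:claim}
\hat P_n^{(\nu)}=\frac{n!\,N!}{2^n(\la)_n\,(\mu)_{N+1}}\,R .
\end{equation}
The coefficient of $x^n$ on the right comes from the tables with $b=c=0$.
It is diagonal with entries $\binom Ni(\mu)_i(\mu)_{N-i}/(\mu)_N$, so it equals $D_n^{(\nu)}$.
It remains to show that $X=\int x^mRW\,dx$ vanishes for $0\le m<n$.

By Lemmas~\ref{lem:rows} and~\ref{lem:decouple}, the polynomial $(RL)_{i,k}$ is annihilated by $\cD_{\nu+k}+(\nu+n+i)^2$.
Hence $(RL)_{i,k}=z_{i,k}\,C^{(\nu+k)}_{n+i-k}$ for some constant $z_{i,k}$, and \eqref{eq:LDU} gives
\[
X_{i,p}=\sum_{k=0}^p t_k\,z_{i,k}\int C^{(\nu+k)}_{n+i-k}\cdot x^mL_{p,k}\cdot w_{\nu+k}\,dx .
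\]
If $p\le i$, then $x^mL_{p,k}$ has degree $m+p-k<n+i-k$, and every integral vanishes.
So $X_{i,p}=0$ for $p\le i$.
Finally, the summand in \eqref{eq:R} is invariant under $a\leftrightarrow d$, $b\leftrightarrow c$, so $R$ shares the symmetry \eqref{eq:mirror} with $W$.
For $p>i$ this gives $X_{i,p}=X_{N-i,N-p}=0$.
\end{proof}

\section{The inverse expansion}\label{sec:inverse}

The coefficients of the inverse expansion can be read off from the weight.
We follow the plan of \cite{KRZ}, except that the derivative formula needed for it now comes from \eqref{eq:claim}.

\begin{thm}[{\cite[Thm.~3.4]{KRZ}}]\label{thm:G}
Let $m\ge0$ and $s=\nu+m$. Then
\[
C_m^{(\nu)}(x)\,\Id=\sum_{r=0}^{\min(m,N)}G^{(\nu)}_{r,m}\,\hat P^{(\nu)}_{m-r}(x),
\]
where
\begin{align*}
(G^{(\nu)}_{r,m})_{i,j}
&=\frac{2^{m-r}}{(m-r)!\,\Ga(\nu)}\binom Ni^{-1}\binom Nj^{-1}\frac{N!}{a!\,b!\,c!\,d!}\,(s-r+j)(s+N-r-j)\\
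&\quad\times\frac{\Ga(s+N-r)\,\Ga(s-b)\,\Ga(s-c)}{\Ga(s+1+a)\,\Ga(s+1+d)}
\end{align*}
if $\cT(i,j)$ contains a table $(a,b,c,d)$ with $b+c=r$, and $(G^{(\nu)}_{r,m})_{i,j}=0$ otherwise.
\end{thm}

\begin{proof}
An expansion with $0\le r\le m$ exists, because the leading coefficients $D_n^{(\nu)}$ are invertible.
Since $\pa C_m^{(\ka)}=2\ka\,C_{m-1}^{(\ka+1)}$ and $g$ depends on $\nu$ and $n$ only through $\nu+n$, formula \eqref{eq:claim} shows that $\pa\hat P_n^{(\nu)}=n\hat P_{n-1}^{(\nu+1)}$.
Fix $r$ and put $n=m-r$, $\mu=\nu+n$.
Differentiate the expansion $n$ times, multiply by $W^{(\mu)}$ on the right and integrate.
One term survives:
\[
2^n(\nu)_n\,I_r=n!\,G^{(\nu)}_{r,m}\,D_0^{(\mu)}I_0,
\qquad\text{where}\quad I_r=\int C_r^{(\mu)}W^{(\mu)}\,dx .
\]
By \eqref{eq:orth} and \eqref{eq:W}, the entry $(I_r)_{i,j}$ is $K_\mu\eta_\mu\,e_\mu(a,b,c,d)$ for the table with $b+c=r$, and is zero if there is no such table.
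In particular, $I_r=0$ for $r>N$, and $D_0^{(\mu)}I_0$ is diagonal with entries $K_\mu\eta_\mu/\bigl((\mu)_N(\mu+j)(\mu+N-j)\bigr)$.
Hence
\[
(G^{(\nu)}_{r,m})_{i,j}=\frac{2^n(\nu)_{n+N}}{n!}\,(\mu+j)(\mu+N-j)\,e_\mu(a,b,c,d),
\]
which is the stated formula, as $s=\mu+b+c$.
\end{proof}

\section{The weight revisited and discussion}\label{sec:weight}

Positivity of $W$ is needed to define $P_n^{(\nu)}$ in the first place.
Beyond that we have used only the shape of \eqref{eq:LDU}, and this shape can be recovered from \eqref{eq:W} by transposing the proof of Lemma~\ref{lem:rows}.

\begin{prop}
The matrix \eqref{eq:W} has the form \eqref{eq:LDU} for some real constants $t_k$.
\end{prop}

\begin{proof}
Write $C_m=C_m^{(\nu)}$, $\theta=x\pa+\nu$, $\rho=\nu+r$, and $\<f\>_r=\frac{r!}{(2\nu)_r}\int fC_rw_\nu\,dx$ for a polynomial $f$.
Then $\rho\<C_m\>_r=\eta_\nu\delta_{m,r}$, so $\<\cD_\nu f\>_r=-\rho^2\<f\>_r$.
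By \eqref{eq:ladder} we have $\pa C_{m+1}-\pa C_{m-1}=2(\nu+m)C_m$, so $\<\pa C_m\>_r$ is $2\eta_\nu$ if $m-r$ is odd and positive, and is zero otherwise.
Using \eqref{eq:ladder} again, we get $\<(\theta\mp\rho)C_m\>_r=\<\pa C_{m\mp1}\>_r=\<\pa C_m\>_{r\pm1}$.
By linearity,
\[
\<(\theta\mp\rho)f\>_r=\<\pa f\>_{r\pm1}\qquad\text{whenever } r\pm1\ge0 .
\]

Fix $p$ and put $v=\nu+p$.
For a table in $\cT(p,j)$ and $r=b+c$, the identity $\cD_{\nu+j}=\cD_\nu-2j\theta-j^2$ yields
\begin{align*}
2\rho\<(\cD_{\nu+j}+v^2)f\>_r
&=\bigl(v^2-(\rho+j)^2\bigr)\<(\theta+\rho)f\>_r-\bigl(v^2-(\rho-j)^2\bigr)\<(\theta-\rho)f\>_r\\
&=-4c(\nu+N-d)\<\pa f\>_{r-1}-4a(\nu+b)\<\pa f\>_{r+1},
\end{align*}
where the first term is absent if $c=0$.
Multiply by $e_\nu$, sum over $\cT(p,j)$, and re-index by moving a unit from $c$ to $d$ in the first term and from $a$ to $b$ in the second.
A table $(a,b,c,d)$ in $\cT(p,j-1)$ receives $-4\<\pa f\>_{b+c}$ multiplied by
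\[
\frac{j}{b+d}\bigl(d(\nu+c)+b(\nu+N-a)\bigr)\,e_\nu(a,b,c,d)=j\,(\nu+b+c)\,e_\nu(a,b,c,d).
\]
Therefore $\int W_{p,j}\,(\cD_{\nu+j}+v^2)f\,dx=-2j\int W_{p,j-1}\,\pa f\,dx$.
Taking $f=y_j$ and summing over $j$, we find that $\int\bigl((\cB y+v^2y)W\bigr)_p\,dx=0$ for every row vector $y$ of polynomials.

Since $L$ is unipotent, $L^{-1}$ is a polynomial matrix.
Let $y$ be $C_m^{(\nu+k)}$ times its $k$-th row; then $\cB y=-(\nu+k+m)^2y$ by Lemma~\ref{lem:decouple}.
So $V=L^{-1}W$ satisfies $\int C_m^{(\nu+k)}V_{k,p}\,dx=0$ for all $m\ge0$ with $m\ne p-k$.
The entries of $V$ are polynomials times $w_\nu$, and such a function is zero if it is orthogonal to all polynomials.
Hence $V$ is upper triangular, and $V_{k,k}=t_kw_{\nu+k}$ for some constants $t_k$.
The matrix $V(L^t)^{-1}=L^{-1}W(L^t)^{-1}$ is upper triangular with the same diagonal.
It is also symmetric, hence diagonal.
\end{proof}

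The two calculations run in parallel for a reason.
Up to a constant, the sign $(-1)^{a+d}$ and two binomial coefficients, $e_\nu$ is the function $g$ at $\mu=-\nu-N$.
The polynomials and their weight are thus built from the same hypergeometric term, which also accounts for the resemblance between Theorems~\ref{thm:F} and~\ref{thm:G}.
It would be interesting to know whether other weights with an explicit LDU decomposition admit expansions of this kind.
The degree count applies whenever the triangular factor behaves as in \eqref{eq:LDU}, but it controls only one triangle, and in the absence of the reflection \eqref{eq:mirror} the other triangle would need a separate argument.

\end{document}
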